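\documentclass[a4paper]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\| #1 \|}
\newcommand{\supnorm}[1]{\| #1 \|_0}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Z}{\mathbb{Z}}

\title{A short proof of the parameterization theorem\\ for center manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Van den Berg, Hetebrij and Rink on the parameterization of center manifolds for maps on Banach spaces. Under the same hypotheses we obtain the same regularity and the same explicit bounds, and we also cover maps that are only $C^1$. The conjugacy, the conjugate dynamics and its inverse are read off from three consecutive points of one orbit. This orbit is the fixed point of a contraction that couples only neighboring times. As a result, one estimate and a geometric series yield all derivatives.
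\end{abstract}

\section{Introduction}

The parameterization method of Cabr\'e, Fontich and De la Llave \cite{CFL} describes an invariant manifold of a map $F$ by an embedding $K$ and a map $R$ satisfying $F\circ K=K\circ R$. Van den Berg, Hetebrij and Rink carried the method over to center manifolds in \cite{BHR}, and in \cite{BHR2} they applied their theorem to systems with parameters and to differential equations. On a center manifold $R$ cannot in general be prescribed, so they prescribe the center component of $K$ and treat $R$ as an unknown.

Our aim is to prove their theorem with as little machinery as possible. Let $F=A+g$ be a map on a Banach space $X$ with fixed point $0$ and linearization $A$. Suppose that $X=X_c\oplus X_u\oplus X_s$ splits into a center, an unstable and a stable subspace for $A$. Let $A_c$ be the restriction of $A$ to $X_c$ and let $\iota:X_c\to X$ be the inclusion. Given $k_c:X_c\to X_c$, the problem is to find $k_u$, $k_s$ and $r$ that make the following diagram commute:
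\[
\begin{CD}
X @>{F\,=\,A+g}>> X\\
@A{K}AA @AA{K\,=\,\iota+(k_c,k_u,k_s)}A\\
X_c @>{R\,=\,A_c+r}>> X_c
\end{CD}
\]

\begin{theorem*}[Van den Berg, Hetebrij and Rink]
Suppose that $g$ and $k_c$ are bounded in $C^n$, vanish at $0$ together with their first derivatives, and have sufficiently small Lipschitz constants. Then this problem has a $C^n$ solution with $R$ invertible. Both the smallness condition and the resulting Lipschitz constants are explicit.
\end{theorem*}

The proof in \cite{BHR} iterates the conjugacy equation, in which the unknown functions are inverted and composed with one another. It uses one contraction for $C^1$ regularity, another for $C^2$, and a family of contractions for the higher orders. Each has its own estimates, and a rescaling is needed to make the second derivatives small.

Apart from the explicit constants, the theorem can also be derived from the classical center manifold theorem by a change of variables. That theorem is usually proved in a space of exponentially weighted orbits. Most of the work goes into smoothness, because composition with $g$ need not be differentiable on such a space. The standard remedies are a lemma of Henry \cite{Henry}, the fiber contraction theorem \cite{HP}, and contractions on scales of Banach spaces \cite{VvG}. See \cite{Vanderbauwhede} for a full account of the classical theorem, and \cite{PS} for a direct smoothness proof that avoids these three tools.

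We also work with orbits, but we never differentiate a map with values in a sequence space. The weights provide bounds, while derivatives and their limits are taken one coordinate at a time. This is easy because our fixed point operator couples only neighboring times. Every coordinate of every successive approximation is then a finite composition of $C^n$ maps, and its derivatives are sums dominated by a geometric series. We need no variation of constants formula, no regularity theory for composition operators, and no estimates of difference quotients. All orders $1,\dots,n$ are treated alike. Besides elementary calculus, we use only Banach's fixed point theorem and the inverse function theorem.

The individual ingredients have well-known sources. The use of weighted sequence spaces follows Perron's method and Irwin \cite{Irwin}; see also \cite{LW}. Solving each component of the orbit equation for a single step, forward or backward in time, is the point of view of Chaperon's generating maps \cite{Chaperon04,Chaperon08}, the closest precedent for Section~\ref{sec:lip}. The $m$-th derivative is measured with the $m$-th power of the weight, as in \cite{VvG,Vanderbauwhede}, and differentiating the successive approximations is the idea behind the fiber contraction theorem of Hirsch and Pugh \cite{HP}. These are the closest precedents for Section~\ref{sec:smooth}. The closing computation of the Lipschitz constants is essentially that of \cite[Section 3.3]{BHR}. What we contribute is the combination of these ideas with coordinatewise limits, and the observation that it works under the explicit hypotheses of \cite{BHR}.

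\subsubsection*{Outline of the paper}

Section~\ref{sec:statement} contains the precise statement. We construct the orbits in Section~\ref{sec:lip} and prove that they depend smoothly on their initial center component in Section~\ref{sec:smooth}. In Section~\ref{sec:proof} we deduce the theorem and the uniqueness of the solution. We do not revisit the error estimate for approximate solutions, which is a separate result \cite[Corollary 2.3]{BHR}.

\subsection{Notation and conventions}

\begin{itemize}
\item As in \cite{BHR}, finite direct sums and products carry the maximum norm. The components of $\xi\in X$ are $\xi^c,\xi^u,\xi^s$, and those of $g$ are $g_c,g_u,g_s$.

\item Linear and multilinear maps carry the operator norm, and $\supnorm{f}:=\sup_x\norm{f(x)}$. The space $C^n_b(Y,Z)$ consists of the $C^n$ maps $Y\to Z$ whose derivatives of orders $0,\dots,n$ are bounded. We put
\[
\mathcal{B}^n_L(Y,Z):=\{h\in C^n_b(Y,Z)\mid h(0)=0,\ Dh(0)=0,\ \supnorm{Dh}\le L\}.
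\]

\item For a sequence $v=(v_j)_{j\in\Z}$ we write $\hat v_j:=(v_{j-1},v_j,v_{j+1})$. The symbol $\delta_{j0}$ is the Kronecker delta.

\item A sequence of maps \emph{converges compactly} if it converges uniformly on every compact set.

\item We use the chain rule of order $m$ (Fa\`a di Bruno's formula) in the form
\begin{equation}\label{eq:chain}
D^m(G\circ y)=DG(y)\,D^my+\sum D^lG(y)\big(D^{m_1}y,\dots,D^{m_l}y\big).
\end{equation}
The sum has one term for each partition of the $m$ arguments into $l\ge2$ non-empty blocks, of sizes $m_1,\dots,m_l$. In particular $1\le m_i<m$ and $m_1+\dots+m_l=m$. For $m=1$ the sum is empty.
\end{itemize}

\section{A quantitative statement of the theorem}\label{sec:statement}

The following is \cite[Theorem 2.1]{BHR}, where it is stated for $n\ge2$.

\begin{theorem}\label{thm:main}
Let $n\ge1$, let $X$ be a Banach space, and let $F=A+g:X\to X$ be a $C^n$ map with $F(0)=0$ and $DF(0)=A$. Suppose the following.
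\begin{enumerate}
\item $X=X_c\oplus X_u\oplus X_s$ with closed $A$-invariant summands. The restrictions of $A$ to them are called $A_c$, $A_u$ and $A_s$.
\item $A_c$ and $A_u$ are invertible. We abbreviate
\[
a:=\norm{A_c},\qquad b:=\norm{A_c^{-1}},\qquad \mu:=\norm{A_u^{-1}},\qquad \sigma:=\norm{A_s}.
\]
\item $b^m\sigma<1$ and $\mu a^m<1$ for $1\le m\le n$.
\item $g\in\mathcal{B}^n_{L_g}(X,X)$, and a map $k_c\in\mathcal{B}^n_{L_c}(X_c,X_c)$ is given, where $L_g$ and $L_c$ satisfy the conditions of Remark~\ref{rem:small}.
\end{enumerate}
Then there are $C^n$ maps $K:X_c\to X$ and $R=A_c+r:X_c\to X_c$ with
\begin{equation}\label{eq:conj}
F\circ K=K\circ R,
\end{equation}
for which the following hold with the constants of Remark~\ref{rem:small}.
\begin{enumerate}[label=\Alph*)]
\item $R$ has a global inverse $T=A_c^{-1}+t$, and $r\in\mathcal{B}^n_{L_r}(X_c,X_c)$, $t\in\mathcal{B}^n_{L_t}(X_c,X_c)$.
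\item $K=\iota+(k_c,k_u,k_s)$ with $k_u\in\mathcal{B}^n_{L_u}(X_c,X_u)$ and $k_s\in\mathcal{B}^n_{L_s}(X_c,X_s)$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:small}
The constants and conditions are those of \cite[Remark 2.4]{BHR}. The constants are
\begin{align*}
L_r&:=\frac{L_g+L_c(2a+L_g)}{1-L_c}, & L_t&:=\frac{b^2L_r}{1-bL_r},\\
L_u&:=\frac{\mu(1+L_c)L_g}{1-\mu(a+L_r)}, & L_s&:=\frac{b(1+L_c)L_g}{1-b(\sigma+L_r)},
\end{align*}
and $L_{-1}:=b+L_t=b/(1-bL_r)$. The conditions are that the four denominators are positive, that $L_g+L_c<1$, and that for $0\le m\le n$
\begin{equation}\label{eq:small}
\begin{aligned}
\mu\big((a+L_r)^m+L_g+L_u\big)&<1,\\
L_{-1}^m\big(\sigma(1+L_{-1}L_s)+L_g(1+L_{-1}(1+L_c))\big)&<1.
\end{aligned}
\end{equation}
\end{remark}

\subsection{Proof scheme}

The proof has three steps.
\begin{enumerate}
\item For each $x\in X_c$, a contraction produces a slowly growing orbit $(z_j(x))_{j\in\Z}$ of $F$ with $z_0^c(x)=x$.
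\item The same contraction estimate, applied to the derivatives of the successive approximations, shows that every $z_j$ is $C^n$.
\item After the change of variables $\Id+k_c$, the maps $z_0$, $z_1^c$ and $z_{-1}^c$ become $K$, $R$ and $T$. The explicit bounds then follow from \eqref{eq:conj}.
\end{enumerate}
From now on the hypotheses of Theorem~\ref{thm:main} are in force. We assume $X_c\neq\{0\}$, since otherwise there is nothing to prove.

\section{A Lipschitz center manifold}\label{sec:lip}

\subsection{A fixed point operator on sequences}

An \emph{orbit} is a sequence $z=(z_j)_{j\in\Z}$ in $X$ with $z_{j+1}=F(z_j)$ for all $j$. We read the stable component of this equation forward in time, the unstable component backward in time, and the center component away from time $0$. That is, we define $G_j:X^3\to X$ by
\begin{align*}
G_j^s(\xi_-,\xi,\xi_+)&:=A_s\xi_-^s+g_s(\xi_-),\\
G_j^u(\xi_-,\xi,\xi_+)&:=A_u^{-1}\big(\xi_+^u-g_u(\xi)\big),\\
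G_j^c(\xi_-,\xi,\xi_+)&:=
\begin{cases}
A_c\xi_-^c+g_c(\xi_-)&\text{if } j>0,\\
0&\text{if } j=0,\\
A_c^{-1}\big(\xi_+^c-g_c(\xi)\big)&\text{if } j<0,
\end{cases}
\end{align*}
and for $x\in X_c$ we set
\[
\Theta_x(z)_j:=\delta_{j0}\,x+G_j(\hat z_j).
\]
The system $z=\Theta_x(z)$ consists of the equation $z_0^c=x$ and one rearranged copy of each component of each equation $z_{j+1}=F(z_j)$. Hence \emph{the fixed points of $\Theta_x$ are exactly the orbits with $z_0^c=x$}.

There are at most three different maps $G_j$. They are $C^n$, they vanish at $0$, and their derivatives of orders $1,\dots,n$ are bounded.

\subsection{A contraction}

Let $p_0:=\max\{1,a+L_r\}$ and $q_0:=\min\{1,1/L_{-1}\}$. The cases $m=0$ and $m=n$ of \eqref{eq:small} give
\[
\mu(p_0^n+L_g)<1\qquad\text{and}\qquad \sigma+L_g<q_0^n.
\]
Choose $p>p_0$ and $q\in(0,q_0)$ so that these two inequalities also hold for $p$ and $q$. Since $L_g\le L_r$ and $1/L_{-1}=1/b-L_r$, we have $a+L_g<p$ and $q+L_g<1/b$. Thus $0<q<1<p$ and
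\begin{equation}\label{eq:theta}
\theta:=\max\left\{\frac{\sigma+L_g}{q^n},\ \mu(p^n+L_g),\ \frac{a+L_g}{p},\ b(q+L_g)\right\}<1.
\end{equation}
Define weights $w_j:=p^j$ for $j\ge0$ and $w_j:=q^j$ for $j<0$. For a sequence $v$ in any normed space, put
\[
|v|_m:=\sup_{j\in\Z}\,w_j^{-m}\norm{v_j}.
\]
Both existence and smoothness rest on the next estimate.

\begin{lemma}\label{lem:estimate}
Let $1\le m\le n$ and let $v$ be a sequence in $X$ with $|v|_m<\infty$. Then
\[
\norm{DG_j(\eta)\,\hat v_j}\le\theta\,w_j^m\,|v|_m\qquad\text{for all } j\in\Z \text{ and } \eta\in X^3.
\]
\end{lemma}

\begin{proof}
We may assume $|v|_m=1$, so that $\norm{v_j}\le w_j^m$. The ratio $w_{j+1}/w_j$ is $p$ for $j\ge0$ and $q$ for $j<0$. Therefore
\begin{align*}
\norm{v_{j-1}}&\le q^{-n}w_j^m\quad\text{for all } j, & \norm{v_{j+1}}&\le p^nw_j^m\quad\text{for all } j,\\
\norm{v_{j-1}}&\le p^{-1}w_j^m\quad\text{for } j>0, & \norm{v_{j+1}}&\le q\,w_j^m\quad\ \text{for } j<0.
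\end{align*}
Recall that $\supnorm{Dg}\le L_g$. By the first line, the stable and unstable components of $DG_j(\eta)\hat v_j$ have norms at most $(\sigma+L_g)q^{-n}w_j^m$ and $\mu(p^n+L_g)w_j^m$. By the second line, the center component has norm at most $(a+L_g)p^{-1}w_j^m$ if $j>0$ and $b(q+L_g)w_j^m$ if $j<0$. It vanishes if $j=0$. Now use \eqref{eq:theta}.
\end{proof}

Let $E$ be the Banach space of sequences $z$ in $X$ with $|z|_1<\infty$. It is invariant under shifts, because the ratios $w_{j\pm1}/w_j$ are bounded.

\begin{proposition}\label{prop:orbits}
For every $x\in X_c$, the map $\Theta_x$ is a contraction of $E$ with constant $\theta$. Its fixed point $z(x)$ is the only orbit in $E$ with $z_0^c=x$. Moreover:
\begin{enumerate}[label=\roman*)]
\item $z(0)=0$ and $|z(x)-z(x')|_1\le\norm{x-x'}$ for all $x,x'\in X_c$;
\item the maps $z_0^u$ and $z_0^s$ are bounded on $X_c$;
\item $z_i\circ z_j^c=z_{i+j}$ for all $i,j\in\Z$.
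\end{enumerate}
\end{proposition}

\begin{proof}
Lemma~\ref{lem:estimate} with $m=1$ and the mean value inequality give
\begin{equation}\label{eq:lip}
\norm{G_j(\hat z_j)-G_j(\hat z'_j)}\le\theta\,w_j\,|z-z'|_1\qquad\text{for } z,z'\in E.
\end{equation}
As $\Theta_x(0)=(\delta_{j0}x)_j$ lies in $E$, it follows that $\Theta_x$ maps $E$ to itself and is a contraction.

\textit{i)} We have $\Theta_0(0)=0$, so $z(0)=0$. Let $d:=|z(x)-z(x')|_1$. The center component of $z_0(x)-z_0(x')$ is $x-x'$, and all other components of $z(x)-z(x')$ are controlled by \eqref{eq:lip}. Hence $d\le\max\{\norm{x-x'},\theta d\}$, which forces $d\le\norm{x-x'}$.

\textit{ii)} By \eqref{eq:theta} we have $\mu,\sigma<1$. So there is an $M>0$ with $\mu(M+\supnorm{g})\le M$ and $\sigma M+\supnorm{g}\le M$. The set of $z\in E$ with $\norm{z_j^u},\norm{z_j^s}\le M$ for all $j$ is then closed, non-empty and invariant under every $\Theta_x$. It therefore contains every $z(x)$.

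\textit{iii)} The sequence $(z_{i+j}(x))_{i\in\Z}$ is an orbit in $E$ whose center component at $i=0$ is $z_j^c(x)$. By uniqueness it equals $z(z_j^c(x))$.
\end{proof}

\section{A \texorpdfstring{$C^n$}{Cn} center manifold}\label{sec:smooth}

\subsection{Limits on compact sets}

Since $D^ng$ need not be uniformly continuous, we take limits on compact sets. We recall two standard facts, which hold in any dimension.

\begin{lemma}\label{lem:compact}
Let $f_N:Y\to Z$ be continuous maps between Banach spaces that converge compactly to $f$.
\begin{enumerate}[label=\roman*)]
\item The limit $f$ is continuous, and $\Phi\circ f_N\to\Phi\circ f$ compactly for every continuous map $\Phi$ from $Z$ to a Banach space.
\item If the $f_N$ are $C^1$ and $Df_N\to H$ compactly, then $f$ is $C^1$ and $Df=H$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textit{i)} A convergent sequence together with its limit is a compact set, so $f$ is continuous. If the second claim failed, then along a subsequence there would be points $x_N\to x$ with $\norm{\Phi(f_N(x_N))-\Phi(f(x_N))}\ge\varepsilon>0$. But $f_N(x_N)$ and $f(x_N)$ both tend to $f(x)$, where $\Phi$ is continuous.

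\textit{ii)} Segments are compact, so the fundamental theorem of calculus for $f_N$ passes to the limit: $f(x+h)-f(x)=\int_0^1H(x+\tau h)h\,d\tau$. Since $H$ is continuous by i), the right-hand side is $H(x)h+o(\norm{h})$.
\end{proof}

\subsection{Derivatives of the successive approximations}

\begin{proposition}\label{prop:smooth}
Each map $z_j:X_c\to X$ is $C^n$, with bounded derivatives of orders $1,\dots,n$.
\end{proposition}

\begin{proof}
Let $y^{(N)}(x):=\Theta_x^N(0)$, so that
\begin{equation}\label{eq:iterates}
y_j^{(0)}=0,\qquad y_j^{(N+1)}=\delta_{j0}\,\iota+G_j\circ\hat y_j^{(N)}.
\end{equation}
Every $y_j^{(N)}:X_c\to X$ is $C^n$ by the chain rule. Proposition~\ref{prop:orbits} gives $|y^{(N)}(x)-z(x)|_1\le\theta^N\norm{x}$, so $y_j^{(N)}\to z_j$ compactly for each $j$. Write $D^my^{(N)}$ for the sequence $(D^my_j^{(N)})_{j\in\Z}$. We claim that for $1\le m\le n$:
\begin{enumerate}[label=(\alph*)]
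\item $|D^my^{(N)}(x)|_m$ is bounded uniformly in $N$ and $x$;
\item for each $j$, the maps $D^my_j^{(N)}$ converge compactly as $N\to\infty$.
\end{enumerate}
The claim implies the proposition. Indeed, by (b) and repeated use of Lemma~\ref{lem:compact}\,ii), the map $z_j$ is $C^n$ with $D^mz_j=\lim_ND^my_j^{(N)}$, and this limit is bounded by (a).

Fix $m$ and assume that (a) and (b) hold for the orders $1,\dots,m-1$. For $m=1$ this assumes nothing. Differentiating \eqref{eq:iterates} with \eqref{eq:chain} gives, at every point $x$,
\begin{equation}\label{eq:recursion}
D^my^{(N+1)}=B_N\,D^my^{(N)}+P_N.
\end{equation}
Here $B_N$ acts linearly on sequences $v$ of $m$-linear maps $X_c^m\to X$ by
\[
(B_Nv)_j:=DG_j\big(\hat y_j^{(N)}\big)\,\hat v_j .
\]
The remainder is $(P_N)_j=\delta_{j0}\,\iota$ if $m=1$, and for $m\ge2$ it is
\[
(P_N)_j=\sum D^lG_j\big(\hat y_j^{(N)}\big)\Big(D^{m_1}\hat y_j^{(N)},\dots,D^{m_l}\hat y_j^{(N)}\Big),
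\]
with the sum as in \eqref{eq:chain}. Since $D^my^{(0)}=0$, the solution of \eqref{eq:recursion} is
\begin{equation}\label{eq:series}
D^my^{(N+1)}=\sum_{i=0}^NS_{N,i},\qquad S_{N,0}:=P_N,\quad S_{N,i}:=B_NS_{N-1,i-1}.
\end{equation}

\textit{Proof of (a).} The ratios $w_{j\pm1}/w_j$ are bounded, so by the induction hypothesis each factor $D^{m_i}\hat y_j^{(N)}$ in $(P_N)_j$ is bounded by a constant times $w_j^{m_i}$. The $D^lG_j$ are bounded uniformly in $j$, and $m_1+\dots+m_l=m$. Hence $|P_N|_m\le C$ with $C$ independent of $N$ and $x$; for $m=1$ we can take $C=1$. Lemma~\ref{lem:estimate}, applied to the values of $v$ on $m$ unit vectors, gives $|B_Nv|_m\le\theta|v|_m$. Therefore
\begin{equation}\label{eq:geometric}
|S_{N,i}|_m\le C\theta^i,
\end{equation}
and (a) follows from \eqref{eq:series}.

\textit{Proof of (b).} The coordinate $(P_N)_j$ is a fixed continuous function of $\hat y_j^{(N)}$ and its derivatives of order less than $m$. It converges compactly by the induction hypothesis and Lemma~\ref{lem:compact}\,i). Likewise, for $i\ge1$ the coordinate $(S_{N,i})_j$ is a fixed continuous function of $\hat y_j^{(N)}$ and three coordinates of $S_{N-1,i-1}$. By induction on $i$, every $(S_{N,i})_j$ thus converges compactly as $N\to\infty$.

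Now consider the $j$-th coordinate of the sum \eqref{eq:series}. For any $I$, the terms with $i<I$ converge compactly. By \eqref{eq:geometric} the other terms contribute at most $Cw_j^m\theta^I/(1-\theta)$, uniformly in $N$ and $x$. As $I$ is arbitrary, the maps $D^my_j^{(N)}$ are uniformly Cauchy on every compact set, which proves (b).
\end{proof}

\section{Existence and uniqueness of the conjugacy}\label{sec:proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
\textit{The conjugacy.} Let $\phi:=\Id+k_c$. Since $L_c<1$, the equation $x=\xi-k_c(x)$ has exactly one solution for each $\xi\in X_c$, and $D\phi(x)$ has an inverse of norm at most $1/(1-L_c)$. By the inverse function theorem, $\phi$ is a $C^n$ diffeomorphism of $X_c$. Repeated differentiation of $D(\phi^{-1})=(D\phi\circ\phi^{-1})^{-1}$ shows that $\phi^{-1}$ has bounded derivatives of orders $1,\dots,n$. Define
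\[
K:=z_0\circ\phi,\qquad R:=\phi^{-1}\circ z_1^c\circ\phi,\qquad T:=\phi^{-1}\circ z_{-1}^c\circ\phi.
\]
By Proposition~\ref{prop:orbits}\,iii) we have $z_{\pm1}^c\circ z_{\mp1}^c=z_0^c=\Id$, so $T=R^{-1}$, and also
\[
F\circ K=z_1\circ\phi=z_0\circ z_1^c\circ\phi=K\circ R.
\]
The center component of $K$ is $\phi$. Thus $K=\iota+(k_c,k_u,k_s)$ with $k_u:=z_0^u\circ\phi$ and $k_s:=z_0^s\circ\phi$. Put $r:=R-A_c$ and $t:=T-A_c^{-1}$. The components of \eqref{eq:conj} and the identity $R\circ T=\Id$ give
\begin{equation}\label{eq:four}
\begin{aligned}
r&=A_ck_c+g_c\circ K-k_c\circ R, &\qquad t&=-A_c^{-1}\,r\circ T,\\
k_u&=A_u^{-1}(k_u\circ R-g_u\circ K), & k_s&=(A_sk_s+g_s\circ K)\circ T.
\end{aligned}
\end{equation}

\textit{Regularity.} By Proposition~\ref{prop:smooth} and the chain rule, $r$, $t$, $k_u$ and $k_s$ are $C^n$ with bounded derivatives of orders $1,\dots,n$. The maps $k_u$ and $k_s$ are bounded by Proposition~\ref{prop:orbits}\,ii), and $r$ and $t$ are bounded by the first line of \eqref{eq:four}. So all four belong to $C^n_b$.

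\textit{Tangency.} All four maps vanish at $0$, because $z(0)=0$ and $\phi(0)=0$. Differentiating \eqref{eq:four} at $0$ gives $Dr(0)=0$, then $Dt(0)=0$, and then
\[
Dk_u(0)=A_u^{-1}Dk_u(0)A_c,\qquad Dk_s(0)=A_sDk_s(0)A_c^{-1}.
\]
As $\mu a<1$ and $\sigma b<1$, these two derivatives vanish as well.

\textit{The explicit bounds.} By Proposition~\ref{prop:orbits}\,i) the map $z_0$ is $1$-Lipschitz, so $\supnorm{DK}\le1+L_c$. Differentiating \eqref{eq:four} therefore yields
\begin{align*}
\supnorm{Dr}&\le aL_c+L_g(1+L_c)+L_c\big(a+\supnorm{Dr}\big),\\
\supnorm{Dt}&\le b\,\supnorm{Dr}\big(b+\supnorm{Dt}\big),\\
\supnorm{Dk_u}&\le\mu\,\supnorm{Dk_u}\big(a+\supnorm{Dr}\big)+\mu L_g(1+L_c),\\
\supnorm{Dk_s}&\le\big(\sigma\supnorm{Dk_s}+L_g(1+L_c)\big)\big(b+\supnorm{Dt}\big).
\end{align*}
All these norms are finite and the denominators in Remark~\ref{rem:small} are positive, so we can solve the inequalities in turn. The first gives $\supnorm{Dr}\le L_r$. Inserting this in the next two gives $\supnorm{Dt}\le L_t$ and $\supnorm{Dk_u}\le L_u$. Inserting $b+\supnorm{Dt}\le b/(1-bL_r)$ in the last gives $\supnorm{Dk_s}\le L_s$. This establishes A) and B).
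\end{proof}

\subsection{Uniqueness}

The construction also recovers the uniqueness results of \cite[Section 6.2]{BHR}. The manifold $K(X_c)=z_0(X_c)$ does not depend on $k_c$, and for a given $k_c$ we have the following.

\begin{proposition}
Suppose that $F\circ\tilde K=\tilde K\circ\tilde R$, where $\tilde R$ is a bijection of $X_c$ and $\tilde K=\iota+(k_c,\tilde k_u,\tilde k_s)$ with $\tilde k_u$ and $\tilde k_s$ bounded. Then $\tilde K=K$ and $\tilde R=R$.
\end{proposition}

\begin{proof}
For $x\in X_c$, the sequence $v_j:=\tilde K(\tilde R^j(x))$ is an orbit with $v_0^c=\phi(x)$ and with bounded unstable and stable components. Its center components satisfy
\[
\norm{v_{j+1}^c}\le a\norm{v_j^c}+\supnorm{g},\qquad \norm{v_{j-1}^c}\le b\big(\norm{v_j^c}+\supnorm{g}\big).
\]
Since $p>\max\{1,a\}$ and $1/q>\max\{1,b\}$, it follows that $v\in E$. Hence $v=z(\phi(x))$. Comparing the terms at $j=0$ gives $\tilde K(x)=K(x)$, and comparing the center components at $j=1$ gives $\phi(\tilde R(x))=\phi(R(x))$.
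\end{proof}

\end{document}
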